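# The Soluble Quantum XY "Metal" Is a Line of Quantum Critical Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rana and Girvin constructed a rotor model with an exactly known ground state, whose three-site terms alter the universality class of its insulator-metal transition. We prove that in two dimensions these terms are relevant at every point of the metal, including its Kosterlitz-Thouless endpoint. When their strength is changed by a fraction $\epsilon$ of either sign, the ground state energy density falls below its tangent by at least $c\,\epsilon^2\ln(1/|\epsilon|)$. There is no jump in the first derivative, so the entire metal is a line of continuous quantum phase transitions. The proof uses no spin-wave or continuum approximation. On a finite torus we also show that the superfluid density changes sign on this line.

---

We consider quantum rotors on a periodic square lattice of $N=L^2$ sites, with the Hamiltonian

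$$H_s=-\sum_j\partial_j^2-\beta O+sW,\qquad O=\sum_b\cos\theta_b,\qquad W=\frac{\beta^2}{4}\sum_j(\partial_jO)^2. \tag{1}$$

Here $\partial_j=\partial/\partial\theta_j$, and energies are in units of the charging energy $U$. Each bond $b=(j,k)$ is counted once and points right or up from its first site $x_b=j$, with $\theta_b=\theta_j-\theta_k$. At $s=0$ this is the ordinary Josephson array. The operator $W$ consists of two- and three-site terms.

Rana and Girvin [1] noticed that $H_1=\sum_jQ_j^\dagger Q_j$, where $Q_j=\partial_j-\frac\beta2\partial_jO$. (Their $2J/U$ is our $\beta$.) The ground state at $s=1$ is therefore

$$\psi_0\propto e^{\beta O/2}. \tag{2}$$

Its energy is zero, and $\psi_0^2$ is the Boltzmann weight of the classical XY model. For $\beta$ at or above the Kosterlitz-Thouless value $\beta_c$, there is algebraic order with no superfluid density, a regime they called a metal. From the nature of the transition at $\beta_c$ they concluded that the three-site terms are relevant there. The exact solution does not say what happens when $s\ne1$.

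Later work described soluble models of this kind by the Gaussian quantum Lifshitz theory [2,3], in which a spin-wave stiffness $\rho$ is a relevant perturbation [4]. The zero-point energy $\int d^2q\sqrt{\rho q^2+q^4}$ then contains a term $-\rho^2\ln(1/\rho)$. Related singularities follow from fluctuating hydrodynamics for diffusing particles [5]. These arguments assume the long-wavelength description. The rigorous results we know of for such gapless Hamiltonians bound the gap at the soluble point itself [6]. To our knowledge, the singularity has not been derived for the lattice rotor model, in which vortices are present at every coupling.

Our aim is to derive it throughout the metal. Let $e_L(s)$ be the ground state energy per site, and let $e(s)$ be its thermodynamic limit, which exists because the interactions are bounded and of finite range. We have $e_L(1)=e(1)=0$. We shall prove the following.

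*For every $\beta\ge\beta_c$, the function $e(s)$ is differentiable at $s=1$. There are constants $c,\epsilon_0>0$ such that*

$$e(1+\epsilon)\le\epsilon\,e'(1)-c\,\epsilon^2\ln\frac1{|\epsilon|},\qquad 0<|\epsilon|<\epsilon_0. \tag{3}$$

*Moreover, for all large $L$,*

$$-e_L''(1)\ge c\ln L. \tag{4}$$

We take two facts about the classical model from the literature. The first is that in two dimensions it has a unique translation-invariant Gibbs state [7].

The second concerns the free box $[-n,n]^2$. Expanding its Boltzmann weight in Fourier modes gives a conserved integer current on the bonds. This current is the rotated gradient of a height function on the plaquettes which vanishes outside the box. Lammers [8] proved that the height $h$ of the plaquette centered at $(\frac12,\frac12)$ obeys

$$\langle h^2\rangle_{n,\beta}\ge c_0\ln n \tag{5}$$

for every $\beta\ge\beta_c$ and all large $n$, where $c_0>0$ is universal.

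The proof first shows that the classical energy correlations have a logarithmically divergent second moment. It then bounds the quantum response below by that moment. Finally it converts this linear response bound into a trial state for the infinite system.

We begin with the variational principle. For a smooth positive probability density $p(\theta)$, put $v=\nabla\ln p-\beta\nabla O$. The state $\sqrt p$ has $\langle H_1\rangle=\frac14\int p|v|^2$. Since $\nabla^2O=-2O$, integration by parts gives

$$\int pW=\frac\beta2\int pO-\frac\beta4\int p\,v\cdot\nabla O. \tag{6}$$

In particular $Ne_L'(1)=\frac\beta2\langle O\rangle_\beta$, where $\langle\cdot\rangle_\beta$ denotes the classical average. Because $|\partial_jO|\le4$, we have $|\epsilon\beta\,v\cdot\nabla O|/4\le\frac14|v|^2+\beta^2\epsilon^2N$. Hence

$$N\bigl[e_L(1+\epsilon)-\epsilon e_L'(1)\bigr]\le\frac12\int p|v|^2+\frac{\epsilon\beta}2\Bigl(\int pO-\langle O\rangle_\beta\Bigr)+\beta^2\epsilon^2N. \tag{7}$$

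Differentiability can be settled at once. Let $\sqrt p$ be the true ground state of $H_{1+\epsilon}$, which is positive and translation invariant. Comparison with $\psi_0$, together with $0\le W\le4\beta^2N$, gives $\int p\,v_j^2\le16\beta^2|\epsilon|$ at each site. Thus for any smooth local function $f$,

$$\int p\,(\partial_jf+\beta f\partial_jO)=-\int p\,fv_j\longrightarrow0\qquad(\epsilon\to0), \tag{8}$$

uniformly in $L$. Every limit point of $p$ as $L\to\infty$ and $\epsilon\to0$ therefore has the single-site conditional distributions of the XY model. It must be the unique translation-invariant Gibbs state. Consequently $e_L'(1+\epsilon)=N^{-1}\int pW$ has a single joint limit. This proves that $e'(1)$ exists and equals $\lim_Le_L'(1)$.

We next need two inequalities for the classical model. Allow arbitrary couplings $\gamma_b\ge0$ and a vector potential $a_b$, and write

$$Z(a)=\int d\theta\,\exp\sum_b\gamma_b\cos(\theta_b+a_b).$$

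Following Ginibre [9], take two independent copies, $\theta=\phi+\chi$ with the vector potential and $\theta'=\phi-\chi$ without it. This change of variables preserves the uniform measure. The joint weight is

$$\prod_b\exp\bigl[2\gamma_b\cos(\phi_b+a_b/2)\cos(\chi_b+a_b/2)\bigr].$$

Expanding the exponentials shows that the joint average $(f_1,f_2)=\langle\overline{f_1(\phi)}f_2(\chi)\rangle$ is a positive semidefinite Hermitian form. The Schwarz inequality for $f_1=e^{i(\phi_b+a_b/2)}$ and $f_2=\bar f_1$ gives

$$\bigl|\langle e^{i(\theta_b+a_b)}\rangle_a\bigr|\le\langle\cos\theta_b\rangle_{a=0}. \tag{9}$$

Now set $a=0$ and choose $f_{1,2}=e^{i(\phi_b\pm\phi_{b'})}$. The diagonal elements of the form are $P\mp\sigma$, where $P=\langle\cos\theta_b\cos\theta_{b'}\rangle$ and $\sigma=\langle\sin\theta_b\sin\theta_{b'}\rangle$. The off-diagonal element is $P_0=\langle\cos\theta_b\rangle\langle\cos\theta_{b'}\rangle$. Hence $P\ge0$ and $P^2-\sigma^2\ge P_0^2$. Since $P+P_0\le2$,

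$$K(b,b')\equiv P-P_0\ge\tfrac12\langle\sin\theta_b\sin\theta_{b'}\rangle^2. \tag{10}$$

Equation (9) is an inequality of Messager, Miracle-Solé and Pfister [10]. Equation (10) is a form of the Dunlop-Newman inequality [11], and the argument above parallels that of Ref. 12.

From now on $\beta\ge\beta_c$ is fixed, and $c,C$ denote positive constants that depend only on $\beta$. Let $r$ be a large even integer, and let $L\ge3r$. Unless indicated otherwise, averages are taken at the uniform coupling

$$\gamma=\beta+\tau,\qquad|\tau|\le r^{-20}. \tag{11}$$

Let $K(x)$ be the sum of the four terms $K(b,b')$ with $x_b=0$ and $x_{b'}=x$, and let $|x|$ be the maximum norm. We claim that

$$\sum_{|x|\le r}|x|^2K(x)\ge c\ln r. \tag{12}$$

To see this, take the lattice gradient of the indicator function of an $r\times r$ square. Split it as $a+a'$, with $a$ supported on horizontal bonds and $a'$ on vertical bonds. By gauge invariance, $Z(ta+t'a')$ depends only on $t-t'$. Since $a$ and $a'$ have disjoint supports,

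$$\Gamma\equiv-\partial_t^2\ln Z(ta)\big|_{t=0}=\gamma^2\sum_{b,b'}a_ba'_{b'}\langle\sin\theta_b\sin\theta_{b'}\rangle. \tag{13}$$

The displacements $x_{b'}-x_b$ in this sum are all different, and each has norm at most $r$. Equation (10) and the Schwarz inequality therefore give

$$\Gamma\le C+C\Bigl[\ln r\sum_{|x|\le r}|x|^2K(x)\Bigr]^{1/2}. \tag{14}$$

On the other hand, Eq. (9) says that $\ln[Z(0)/Z(ta)]$ is nondecreasing in each coupling $\gamma_b$. The same is then true of $\Gamma$. (This monotonicity, and the duality between current and height correlations, are discussed in Ref. 13.)

Switch off every bond outside a box of half-width $n=\lfloor r/3\rfloor$ whose central plaquette is at a corner of the square. What remains of $a$ is a string running from that plaquette to the boundary. In the Fourier expansion we then have $Z(ta)/Z(0)=\langle e^{ith}\rangle_{n,\gamma}$, so that $\Gamma\ge\langle h^2\rangle_{n,\gamma}$. In terms of the spins in the box,

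$$\langle h^2\rangle_{n,\gamma}=\gamma\sum_b a_b^2\langle\cos\theta_b\rangle-\gamma^2\Bigl\langle\Bigl(\sum_ba_b\sin\theta_b\Bigr)^2\Bigr\rangle .$$

The derivative of this expression with respect to $\gamma$ is at most $Cn^4$ in magnitude. Equations (5) and (11) thus give $\Gamma\ge c\ln r$. With Eq. (14), this proves Eq. (12).

We also need to know how much $\langle O\rangle$ changes between $\beta$ and $\gamma$. With $S=\sum_{|x|\le r}K(x)$, evaluated at $\gamma$, the required bound for $\tau\ne0$ is

$$\frac{\langle O\rangle_\gamma-\langle O\rangle_\beta}{N\tau}\ge S-Cr^{-2}. \tag{15}$$

Put $\Delta=|\langle\cos\theta_b\rangle_\gamma-\langle\cos\theta_b\rangle_\beta|$, which is the same for all bonds. The left side of Eq. (15) equals $2\Delta/|\tau|$. If $\Delta>r^{-8}$ the bound is immediate, because $S\le Cr^2$.

Otherwise, take any $\gamma'$ between $\beta$ and $\gamma$. Add $t$ to the coupling of one bond $b'$ in both the $\gamma$ and $\gamma'$ systems, with $|t|\le\beta/2$. Let $g(t)$ be the value of $\langle\cos\theta_b\rangle$ in the colder system minus its value in the warmer one. By Eq. (10), $g(t)\ge0$ and $g(0)\le\Delta$. Also $|g''|\le C$, so

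$$0\le\Delta+tg'(0)+Ct^2.$$

Choosing $t=\pm\beta\sqrt\Delta/2$ yields

$$|K_\gamma(b,b')-K_{\gamma'}(b,b')|=|g'(0)|\le C\sqrt\Delta\le Cr^{-4}.$$

Since $K_{\gamma'}\ge0$, we obtain $N^{-1}\partial_{\gamma'}\langle O\rangle_{\gamma'}=\sum_xK_{\gamma'}(x)\ge S-Cr^{-2}$. Integration over $\gamma'$ proves Eq. (15).

With the classical estimates in hand, we separate the rapidly relaxing part of $O$ from the slow part. Let $G$ be a set of sites whose angles are held fixed. It will be either empty or a sparse grid. The adjoint of $\partial_j$ in the classical average is $\partial_j^*=-\partial_j-\gamma(\partial_jO)$. Define

$$\mathcal L=\sum_{j\notin G}\partial_j^*\partial_j,\qquad F=(\lambda+\mathcal L)^{-1}O,\qquad\lambda=\lambda_0r^{-2}, \tag{16}$$

where $\lambda_0$ is a large constant to be fixed below. By elliptic regularity, $F$ is smooth in all the angles. Put $Y_j=\partial_jF$ for $j\notin G$ and $Y_j=0$ for $j\in G$. We write $\|f\|^2=\langle f^2\rangle$, summed over components for a vector field, and set

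$$A=N^{-1}\langle Y\cdot\nabla O\rangle,\qquad B=N^{-1}\|Y\|^2. \tag{17}$$

For any real vector field $X$ vanishing on $G$, the commutator $[\partial_j,\partial_k^*]=-\gamma\,\partial_j\partial_kO$ gives

$$\Bigl\|\sum_j\partial_j^*X_j\Bigr\|^2\le\mathcal E(X)\equiv\sum_{j,k\notin G}\|\partial_jX_k\|^2+\gamma\sum_{b=(j,k)}\bigl\langle\cos\theta_b\,(X_j-X_k)^2\bigr\rangle. \tag{18}$$

The only inequality used here is $\sum(\partial_jX_k)(\partial_kX_j)\le\sum(\partial_jX_k)^2$. Thus $\mathcal E\ge0$, even though $\cos\theta_b$ can be negative. This is the quadratic form of Helffer and Sjöstrand [14].

Differentiating the equation for $F$, we find at every site

$$(\lambda+\mathcal L)\partial_jF+\gamma\sum_{k\sim j}\cos(\theta_j-\theta_k)\,(Y_j-Y_k)=\partial_jO, \tag{19}$$

where $k\sim j$ runs over the four neighbors. Multiply by $u_j^2Y_j$, where the $u_j$ are real numbers, then sum and average. Using

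$$(u_jY_j-u_kY_k)^2=(Y_j-Y_k)(u_j^2Y_j-u_k^2Y_k)+(u_j-u_k)^2Y_jY_k,$$

we obtain the localization identity

$$\lambda\|uY\|^2+\mathcal E(uY)=\sum_ju_j^2\langle Y_j\partial_jO\rangle+\gamma\sum_{b=(j,k)}(u_j-u_k)^2\langle\cos\theta_b\,Y_jY_k\rangle. \tag{20}$$

The last term is quadratic in the gradient of $u$. This is the diffusive locality that also underlies the gap bounds of Ref. 6.

We first apply Eq. (20) to the translates $u^z_j=u(j-z)$ of the tent function

$$u(x)\propto(r/2-|x_1|)_+(r/2-|x_2|)_+,\qquad\sum_xu(x)^2=1.$$

Its autocorrelation $w(x)=\sum_zu(z)u(z+x)$ vanishes for $|x|>r$. It is a product of two one-dimensional autocorrelations, each lying in $[0,1]$. Applying $1-w(x)=\frac12\sum_z[u(z+x)-u(z)]^2$ to each factor gives

$$c|x|^2/r^2\le1-w(x)\le C|x|^2/r^2,\qquad|x|\le r. \tag{21}$$

Let $O^z=\sum_bu(x_b-z)\cos\theta_b$. The function $\sum_j\partial_j^*(u_j^zY_j)$ has zero mean. Completing the square and using Eq. (18), we find

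$$\operatorname{Var}O^z\ge2\langle\nabla O^z\cdot u^zY\rangle-\mathcal E(u^zY). \tag{22}$$

Now sum over $z$ and divide by $N$. The left side becomes $\sum_xw(x)K(x)$. In the first term on the right, each product $Y_j\,\partial_j\cos\theta_b$ acquires the factor $w(x_b-j)=1-O(r^{-2})$. That term is therefore at least $2A-Cr^{-2}\sqrt B$. By Eqs. (20) and (21),

$$N^{-1}\sum_z\mathcal E(u^zY)\le A-\lambda B+Cr^{-2}B.$$

These constants do not depend on $\lambda_0$. Taking $\lambda_0$ large enough, we conclude that

$$\sum_xw(x)K(x)\ge A+\tfrac12\lambda B-Cr^{-2}.$$

Equations (12) and (21) show that $S-\sum_xw(x)K(x)\ge cr^{-2}\ln r$. For large $r$ we thus arrive at the central inequality

$$S-A\ge\lambda\bigl(\tfrac12B+c\ln r\bigr). \tag{23}$$

The finite-size statement follows directly. Take $G$ empty, $\tau=0$, and $r$ the largest even integer not exceeding $L/3$. Then $\mathcal L=\psi_0^{-1}H_1\psi_0$. Let $d\nu(\omega)$ be the spectral measure of $(O-\langle O\rangle)/\sqrt N$ for this operator. We have $S\le\int d\nu$ and $A=\int\omega\,d\nu/(\lambda+\omega)$, so Eq. (23) implies

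$$\int\frac{d\nu}{\omega}\ge\int\frac{d\nu}{\lambda+\omega}\ge c\ln L. \tag{24}$$

Because $W=\frac\beta2(1-\mathcal L/2)O$, second-order perturbation theory gives

$$-e_L''(1)=\frac{\beta^2}2\int\frac{(1-\omega/2)^2}{\omega}\,d\nu\ge\frac{\beta^2}4\int\frac{d\nu}\omega-2\beta^2. \tag{25}$$

Here we used $(1-y)^2\ge\frac12-y^2$ and $\int\omega\,d\nu=\|\nabla O\|^2/N\le16$. This proves Eq. (4).

Equation (3) requires more, since the limit $L\to\infty$ is taken at fixed $\epsilon$. Put $R=r^9$, and let $L\ge2R$ be a multiple of $R$. Let $G$ consist of the sites having at least one coordinate divisible by $R$. The remaining sites form square cells $\alpha$. These are independent once the angles on $G$ are given.

We must first check that $F$ does not depend too strongly on the grid angles. Use Eq. (20) with $u_j=\exp[-\operatorname{dist}(j,G)/r]$. For neighboring sites $(u_j-u_k)^2\le2r^{-2}u_ju_k$, and $\sum_ju_j^2\le CNr/R$. For large $\lambda_0$ the last term of Eq. (20) is at most $\frac12\lambda\|uY\|^2$. Since $\mathcal E\ge0$, we obtain the first of the bounds

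$$\|uY\|^2\le C\lambda^{-2}Nr/R,\qquad\lambda^2B\le16. \tag{26}$$

The second follows in the same way from $u\equiv1$. We now fix $\lambda_0$. For $j\in G$, Eq. (19) gives $\lambda\|\partial_jF\|\le4+\gamma\sum_{k\sim j}\|Y_k\|$. Squaring and summing over the grid,

$$\sum_{j\in G}\|\partial_jF\|^2\le C\lambda^{-4}Nr/R\le CN,\qquad\text{so}\qquad\|\nabla F\|^2\le N(B+C). \tag{27}$$

Let $O_\alpha$ be the part of $O$ coming from bonds that touch cell $\alpha$, and define

$$F_\alpha=(\lambda+\mathcal L)^{-1}O_\alpha,\qquad\Phi_\alpha=\mathcal LF_\alpha=O_\alpha-\lambda F_\alpha.$$

These functions depend only on the cell and the adjacent grid sites. Since $\mathcal L$ annihilates functions of the grid angles, $\sum_\alpha\Phi_\alpha=O-\lambda F$. Each $\Phi_\alpha$ has zero average over its cell at fixed grid angles. The maximum principle gives $|\lambda F_\alpha|\le\max|O_\alpha|\le2R^2$, and hence $|\Phi_\alpha|\le4R^2$.

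Inside the cell $\partial_jF_\alpha=Y_j$. On the grid, $\partial_jF_\alpha$ obeys Eq. (19) with only the bonds of that cell retained. The estimates (26) and (27) therefore also give

$$\sum_\alpha\|\nabla\Phi_\alpha\|^2\le CN. \tag{28}$$

Our trial state is $\sqrt p$, with

$$p=\frac{e^{\gamma O}}{\int e^{\gamma O}}\prod_\alpha(1-\tau\Phi_\alpha). \tag{29}$$

The first factor shifts the classical temperature. The product cancels the rapidly relaxing part of that shift. By Eq. (11), $|\tau\Phi_\alpha|\le\frac12$, so $p$ is positive. Independence of the cells shows that $p$ is exactly normalized, and that

$$\int pO=\langle O\rangle_\gamma-\tau\sum_\alpha\langle O_\alpha\mathcal LF_\alpha\rangle=\langle O\rangle_\gamma-\tau NA.$$

Combining this with Eqs. (15) and (23), we have for large $r$

$$\frac{\int pO-\langle O\rangle_\beta}{N\tau}\ge\lambda\bigl(\tfrac12B+c\ln r\bigr). \tag{30}$$

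The cost of the trial state is determined by

$$v=\tau\lambda\nabla F-\tau^2\sum_\alpha\frac{\Phi_\alpha\nabla\Phi_\alpha}{1-\tau\Phi_\alpha}. \tag{31}$$

Each component $v_j$ involves at most two cells. The other cells integrate out, so $\int p\,v_j^2\le(3/2)^2\langle v_j^2\rangle$. Equations (27) and (28) then give

$$\frac1{2N}\int p|v|^2\le C\bigl[\tau^2\lambda^2(B+1)+\tau^4R^4\bigr]\le C_1\tau^2\lambda^2(B+1). \tag{32}$$

The last step uses $|\tau|R^2\le r^{-2}$.

Finally, let $r$ be the largest even integer below $|\epsilon|^{-1/23}$, and choose

$$\tau=-\kappa\epsilon/\lambda,\qquad\kappa=\beta/(4C_1).$$

For small $|\epsilon|$ this satisfies Eq. (11). Inserting Eqs. (30) and (32) into Eq. (7), we find

$$e_L(1+\epsilon)-\epsilon e_L'(1)\le\epsilon^2\Bigl[C_1\kappa^2(B+1)-\frac{\beta\kappa}2\Bigl(\frac B2+c\ln r\Bigr)+\beta^2\Bigr]. \tag{33}$$

The terms in $B$ cancel. What remains is at most $-c\,\epsilon^2\ln(1/|\epsilon|)$, uniformly in $L$. Letting $L\to\infty$ through multiples of $R$ proves Eq. (3).

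Several further consequences are worth recording. With $W$ replaced by $O$, the same trial state shows that changing only the Josephson coupling produces the same singularity. The proof of Eq. (4) also applies at a coupling $\gamma$ slightly below $\beta_c$, with $r$ of order $(\beta_c-\gamma)^{-1/20}$. For large $L$ it gives $-e_L''(1)\ge c\ln[1/(\beta_c-\gamma)]$, so the response diverges as the metal is approached from the insulator. In classical language, Eq. (24) says that the time integral of the energy autocorrelation per site, for XY Langevin dynamics, grows at least like $\ln L$ at all $\beta\ge\beta_c$.

The vanishing superfluid density of Ref. 1 fits into the same picture. Put a uniform vector potential $a$ on the horizontal bonds. Define the quantum stiffness $\rho_L(s)=\partial_a^2e_L$ and the classical helicity modulus $\Upsilon_L=-N^{-1}\partial_a^2\ln Z$, both at $a=0$. The latter is a winding number variance and is positive.

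For every $a$ the energy at $s=1$ is zero, and Eq. (6) gives $\partial_se_L=(\beta/2N)\,\partial_\beta\ln Z(a)$. Hence, at fixed $L$,

$$\rho_L(s)=\frac\beta2(1-s)\,\partial_\beta\Upsilon_L+O\bigl((1-s)^2\bigr),\qquad\partial_\beta\Upsilon_L\ge\Upsilon_L^2/\beta^2. \tag{34}$$

To obtain the inequality, note that Eq. (9) implies

$$\langle\cos\theta_b\rangle_0-\langle\cos(\theta_b+a_b)\rangle_a\ge\tfrac12\langle\sin(\theta_b+a_b)\rangle_a^2.$$

Summed over bonds, the left side is $\frac12Na^2\partial_\beta\Upsilon_L+O(a^4)$. On each horizontal bond, $\beta\langle\sin(\theta_b+a)\rangle_a=a\Upsilon_L+O(a^3)$. The stiffness therefore has a simple zero at $s=1$, being positive just below and negative just above.

Some questions remain open here. Equation (3) shows that the singularity is at least as strong as in the Lifshitz theory, but we have not proved a matching bound. Nor have we proved that $e(s)$ is regular at $s=1$ for every $\beta<\beta_c$. Equation (34) suggests a true superfluid for $s<1$ and a twisted state for $s>1$. The identification of these phases in the infinite system is not established by our argument.
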